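\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\V}{\mathbf V}
\newcommand{\B}{\mathbf B}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\q}{\mathfrak q}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Uq}{U_q(\q(n))}
\newcommand{\Oint}{\mathcal O^{\ge0}_{\mathrm{int}}}
\newcommand{\Fin}{\mathcal C}
\newcommand{\sK}{\mathsf K}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\ol}{\overline}
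\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\teone}{\tilde e_{\ol1}}
\newcommand{\tfone}{\tilde f_{\ol1}}
\newcommand{\tkone}{\tilde k_{\ol1}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}

\title[Crystal bases for finite-dimensional modules]
{Crystal bases for finite-dimensional modules over the quantum queer
superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum queer superalgebras, crystal bases, mixed tensor modules}
\subjclass[2020]{17B37, 05E10}

\begin{document}

\begin{abstract}
Grantcharov, Jung, Kang, Kashiwara and Kim constructed crystal bases for the
tensor modules over $\Uq$. We extend their odd Kashiwara operators to all
finite-dimensional weight modules, semisimple or not, and prove that every such
module has a crystal basis, whose reduced crystal depends only on the character.
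For the irreducible modules with highest weight in an explicit set of density
one, containing all strict partitions, the crystal is connected and the crystal
basis is unique up to a scalar.
\end{abstract}

\maketitle

\section*{Introduction}

Kashiwara's crystal bases \cite{Kas91} replace an integrable module over a
quantum group by a colored graph, from which characters and tensor product
decompositions can be read off. For Lie superalgebras the theory was first built
on semisimple categories. Benkart, Kang and Kashiwara \cite{BKK} treated the
tensor modules over $U_q(\gl(m|n))$. For Olshanski's quantum queer superalgebra
$\Uq$ \cite{Ol}, the tensor modules form a semisimple category $\Oint$
\cite{GJKK}, and their crystal bases are due to Grantcharov, Jung, Kang,
Kashiwara and Kim \cite{GJKKK}. Such a basis consists of a lattice $L$, a crystal
$B$ and a decomposition $L/qL=\bigoplus_{b\in B}l_b$. The main theorem of
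\cite{GJKKK} provides each irreducible module in $\Oint$ with a connected crystal
basis, unique up to an automorphism.

These crystals have since been realized by tableaux \cite{GJKKK2}, studied
axiomatically \cite{AO,GHPS}, enlarged to crystals for Schur $Q$-functions
\cite{MT}, and assembled into a direct limit \cite{SS}. As far as we know,
however, the class of $\Uq$-modules known to have a crystal basis has remained
$\Oint$. The closest results beyond tensor modules concern other superalgebras.
Kwon \cite{Kw} modified the odd Kashiwara operators to obtain crystal bases of
Kac modules over $U_q(\gl(m|n))$, hence of the typical irreducible modules, and
Jang, Kwon and Uruno \cite{JKU1,JKU2} treated the negative halves in the general
linear and orthosymplectic cases.

Here we remove the hypothesis $M\in\Oint$. We define Kashiwara operators on every
finite-dimensional $\Uq$-module with weights in $\Z^n$; on $\Oint$ they are
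exactly those of \cite{GJKKK}. Our main theorem (Theorem~\ref{th:main}) states
that every such module $M$ has a crystal basis. No typicality or semisimplicity
is assumed. After merging the vertices that weights and Kashiwara operators
cannot tell apart, one obtains a \emph{reduced} crystal. This crystal and the
dimensions of its spaces $l_b$ depend only on the character of $M$. There is also
a tensor product rule for $M\otimes M'$ with $M'\in\Oint$.

Now let $M$ be irreducible, with highest weight
$\la_1\ge\dots\ge\la_p\ge0\ge\la_{p+1}\ge\dots\ge\la_n$. If
$|\la_i+\la_j|\ge3n$ for all $i\le p<j$, we prove that the crystal is connected
and that the crystal basis is unique up to a scalar. The case $p=n$, where the
condition is empty, is that of \cite{GJKKK}. It covers a set of highest weights
of density $2^{-n}$, while our condition holds on a set of density one. We have
not tried to optimize the constant $3n$, but some condition is needed for
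connectedness (Example~\ref{ex:disconnected}).

Three difficulties have to be met. First, the odd operators of \cite{GJKKK}
preserve no lattice once a weight has a negative entry. We split them into their
components between $U_q(\mathfrak{sl}_2)$-strings, alter one component, and let
the sign of $k_1+k_2$ choose between the resulting operators and their duals. A
valuation estimate then gives a crystal basis of the mixed tensor space, with the
dual factors placed on the left. Second, a general module is only a quotient of
mixed tensor spaces. We show that crystal bases pass to arbitrary quotients, and
compare two of them by a trace argument in the style of Brauer and Nesbitt.
Third, the induction of \cite{GJKKK} on highest weight vectors relies on complete
reducibility. We deduce connectedness instead from a one-sided form of the
cancellation property of Schur $Q$-functions \cite{Pr}. The results of
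\cite{GJKK,GJKKK} on $\Oint$ are used throughout. Modifying the odd operators
outside the tensor category has its precedent in \cite{Kw}, though our operators
are of a different kind, and products of highest and lowest weight crystals go
back to \cite{Kas94}.

Section~1 collects the module theory that we need. Section~2 introduces the
Kashiwara operators and crystal bases, and treats quotients and mixed tensor
spaces. Section~3 contains the combinatorial argument behind connectedness. The
main theorem is stated and proved in Section~4.

\section{The quantum queer superalgebra}

Let $\F=\C((q))$, $\A=\C[[q]]$ and $n\ge2$. We write
$[k]=(q^k-q^{-k})/(q-q^{-1})$, so that $[k]\in q^{1-k}(1+q\A)$ for $k\ge1$. Let
$P=\Z^n$, with basis $\epsilon_1,\dots,\epsilon_n$ and dual basis
$k_1,\dots,k_n$. Put $\alpha_i=\epsilon_i-\epsilon_{i+1}$, $h_i=k_i-k_{i+1}$ and
$\rho=(n-1,\dots,1,0)$. For $\mu\in P$ we set
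\[
d(\mu)=\mu_1+\mu_2,\qquad |\mu|_p=\mu_1+\dots+\mu_p,\qquad
\mu^*=(-\mu_n,\dots,-\mu_1).
\]
We call $d(\mu)$ the \emph{degree} of $\mu$, and of anything of weight $\mu$.

We use the presentation of $\Uq$ in \cite[Definition~1.1]{GJKKK}, with even
generators $e_i,f_i,q^h$ and odd generators $e_{\ol i},f_{\ol i},k_{\ol j}$. The
even generators satisfy the relations of $U_q(\gl(n))$, the $k_{\ol j}$
anticommute with one another, and
\begin{equation}\label{eq:rel}
k_{\ol j}^2=\frac{q^{2k_j}-q^{-2k_j}}{q^2-q^{-2}},\qquad
e_{\ol i}f_i-f_ie_{\ol i}=k_{\ol i}q^{k_{i+1}}-k_{\ol{i+1}}q^{k_i}.
\end{equation}
The algebra is generated by $e_i,f_i,q^h,k_{\ol1}$. It is a Hopf superalgebra
\cite{Ol} in which the $q^h$ are group-like and
\begin{gather*}
\Delta(e_i)=e_i\otimes q^{-h_i}+1\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes1+q^{h_i}\otimes f_i,\\
\Delta(k_{\ol1})=k_{\ol1}\otimes q^{k_1}+q^{-k_1}\otimes k_{\ol1}.
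\end{gather*}

Let $\Fin$ be the category of all finite-dimensional supermodules
$M=\bigoplus_{\mu\in P}M_\mu$, where $q^h$ acts on $M_\mu$ by $q^{\mu(h)}$. Its
subcategory $\Oint$ consists of the $M$ whose weights have nonnegative entries
and for which $k_{\ol i}M_\mu=0$ whenever $\mu_i=0$. Parity change has no effect
on anything below, and we ignore it. We write $V(\la)$ for the irreducible module
of highest weight $\la$. The vector representation $\V=V(\epsilon_1)$ has the
standard basis $v_j,v_{\ol j}$ $(1\le j\le n)$ of \cite[Example~1.4]{GJKKK}. Let
$\Lambda$ be the set of weakly decreasing $\la\in P$ with no repeated nonzero
entry, and let $\Lambda^+=\{\la\in\Lambda\,;\,\la_n\ge0\}$ be the set of strict
partitions. The character of the irreducible $\gl(n)$-module of highest weight
$\mu$ is denoted by $s_\mu$.

\begin{prop}[\cite{Ol,GJKK}, {\cite[\S1]{GJKKK}}]\label{prop:known}\hfill
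\begin{enumerate}[\rm(a)]
\item The category $\Oint$ is semisimple. Its irreducible objects are the
$V(\nu)$ with $\nu\in\Lambda^+$, and each is a summand of a tensor power of $\V$.
\item If $\nu\in\Lambda^+$ and $\nu_n>0$, then
$\ch V(\nu)=\dim V(\nu)_\nu\cdot s_{\nu-\rho}\prod_{i<j}(x_i+x_j)$.
\item There is a triangular decomposition $\Uq\simeq U^-\otimes U^0\otimes U^+$,
where $U^0$ is generated by the $q^h$ and $k_{\ol j}$. By the PBW theorem
{\rm(}see also \cite[\S8]{CLZ}{\rm)},
$\ch U^-=\prod_{i<j}(1+x_j/x_i)/(1-x_j/x_i)$.
\end{enumerate}
\end{prop}

The assignment
\begin{gather*}
e_i\leftrightarrow f_i,\qquad q^h\mapsto q^{-h},\qquad
k_{\ol j}\mapsto\sqrt{-1}\,k_{\ol j},\\
e_{\ol i}\mapsto-\sqrt{-1}\,f_{\ol i},\qquad
f_{\ol i}\mapsto-\sqrt{-1}\,e_{\ol i}
\end{gather*}
permutes the defining relations up to scalars. It therefore defines an
automorphism $\omega$, whose square is the parity automorphism. Let $M^\omega$ be
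the twist of $M$ by $\omega$. The formulas for $\Delta$ show that the signed flip
is an isomorphism $(M_1\otimes M_2)^\omega\simeq M_2^\omega\otimes M_1^\omega$.
If $V(\la)\in\Fin$, then $V(\la)^\omega\simeq V(\la^*)$. The \emph{mixed tensor
spaces} are
\[
T^{m,N}=(\V^\omega)^{\otimes m}\otimes\V^{\otimes N}.
\]

\begin{lemma}\label{lem:cover}
Every $M\in\Fin$ is a quotient of a finite direct sum of modules
$V(\nu')^\omega\otimes V(\nu)$ with $\nu,\nu'\in\Lambda^+$ and $\nu_n,\nu'_n>0$.
Hence it is a quotient of a finite direct sum of mixed tensor spaces.
\end{lemma}

\begin{proof}
Let $W=V(\xi)$, where $\xi\in\Lambda^+$ and $\xi_n$ is large. The weights of $W$
lie in the convex hull of $\Sym_n\xi$, so their entries are at least $\xi_n$.
Thus all weights of $(W^*)^\omega$ and of $W\otimes M$ have strictly positive
entries, and both modules belong to $\Oint$. Evaluation gives a surjection
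$W^*\otimes(W\otimes M)\to M$. Now apply Proposition~\ref{prop:known}(a).
\end{proof}

\begin{lemma}\label{lem:irr}
Let $M\in\Fin$ be irreducible with highest weight $\la$.
\begin{enumerate}[\rm(a)]
\item We have $\la\in\Lambda$.
\item The highest weight of any irreducible $U_q(\gl(n))$-summand of $M$ has the
form $\la-\beta$, where $\beta$ is a sum of distinct positive roots.
\item For $2\le p\le n$, the $U_q(\q(p))$-module
$M^{[p]}=\bigoplus_{|\mu|_p=|\la|_p}M_\mu$ is a direct sum of copies of
$V(\la_1,\dots,\la_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The weight $\la$ is dominant for $\gl(n)$. If $\la_i=\la_{i+1}$, then $f_i$
and $e_{\ol i}$ kill $M_\la$, so $k_{\ol i}=k_{\ol{i+1}}$ on $M_\la$ by
\eqref{eq:rel}. These operators anticommute. Hence $k_{\ol i}^2=0$ there, and
$\la_i=0$.

(b) By Proposition~\ref{prop:known}(c), the character of the module induced from
$M_\la$ is a sum of characters of $U_q(\gl(n))$-Verma modules with highest
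weights $\la-\beta$. So a summand of $M$ of highest weight $\mu$ is a composition
factor of one of these Verma modules. Then $\mu\le\la-\beta$, and the quantum
Casimir operator shows that $\mu+\rho$ and $\la-\beta+\rho$ have the same length.
As $\mu$ is dominant, $\mu=\la-\beta$.

(c) Let $U'$ be the subalgebra generated by $U^0$ and the $e_i,f_i$ with
$i\ne p$. It contains $e_{\ol i},f_{\ol i}$ for $i\neq p$, and
$M^{[p]}=U'M_\la$. A maximal weight space of a nonzero $U'$-submodule of
$M^{[p]}$ is killed by all $e_i$ and $e_{\ol i}$, including those with $i=p$, so
it equals $M_\la$. Thus $M^{[p]}$ is irreducible over $U'$. The generators of
$U'$ with index greater than $p$ supercommute with $U_q(\q(p))$. They therefore
preserve each isotypic component of the $U_q(\q(p))$-socle of $M^{[p]}$. Hence
$M^{[p]}$ is semisimple and isotypic, and its highest weight is
$(\la_1,\dots,\la_p)$.
\end{proof}

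\section{Crystal bases}

Let $M\in\Fin$. The even Kashiwara operators $\te_i,\tf_i$ are the usual ones:
if $e_iv=0$, they send a nonzero vector $f_i^{(s)}v$ to $f_i^{(s-1)}v$ and
$f_i^{(s+1)}v$. Negative divided powers are zero. Put $e=e_1$, $f=f_1$ and
\[
\sK=q^{k_1-1}k_{\ol1},\qquad \sE=\sK e-e\sK,\qquad
\sF=(f\sK-\sK f)\,q^{1-h_1}.
\]
These are the three odd Kashiwara operators of \cite{GJKKK}. Since
$\sK^2=(1-q^{4k_1})/(1-q^4)$, no lattice is stable under $\sK$ if $k_1$ takes a
negative value on $M$. The relation
$ek_{\ol1}e=e^{(2)}k_{\ol1}+k_{\ol1}e^{(2)}$ and its analogue for $f$
\cite[proof of Proposition~2.3]{GJKKK} can be rewritten as
\begin{equation}\label{eq:serre}
\sE e=q^2e\sE,\qquad \sF f=f\sF.
\end{equation}

Let $H=\operatorname{Ker}e$. Then $M=\bigoplus_{s\ge0}f^{(s)}H$, and we denote
by $\pi$ the projection onto $H$. For $v\in H_\mu$ and $\ell=\mu_1-\mu_2$, define
\[
Xv=\sE v,\qquad Yv=\pi\sF v,\qquad \kappa v=\pi\sK v,\qquad
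Zv=\kappa v-\kappa'v.
\]
Here $\kappa'v\in H_\mu$ is the vector for which $f^{(\ell)}\kappa'v$ is the
component of $\sK f^{(\ell)}v$ in $f^{(\ell)}H$. All of these are odd
endomorphisms of $H$; for $X$ this follows from \eqref{eq:serre}.

\begin{lemma}\label{lem:strings}
For $v\in H_\mu$ and $0\le s\le\ell=\mu_1-\mu_2$, we have
\begin{align}
\sK f^{(s)}v={}&-q^{-s}\frac{[s+1][\ell+1-s]}{[\ell+1][\ell+2]}f^{(s+1)}Xv
\label{eq:K}\\
&+f^{(s)}\Bigl(\kappa v-q^{\ell-s}\frac{[s]}{[\ell]}Zv\Bigr)
-q^{\ell-s}f^{(s-1)}Yv,\notag\\
\sE f^{(s)}v={}&q^{-2s}\frac{[\ell+1-s][\ell+2-s]}{[\ell+1][\ell+2]}f^{(s)}Xv
\label{eq:E}\\
&+q^{\ell+1-2s}\frac{[\ell+1-s]}{[\ell]}f^{(s-1)}Zv
-q^{2\ell-2s+1}f^{(s-2)}Yv,\notag\\
\sF f^{(s)}v={}&f^{(s)}Yv+\frac{[s+1]}{[\ell]}f^{(s+1)}Zv
-q\frac{[s+1][s+2]}{[\ell+1][\ell+2]}f^{(s+2)}Xv.\label{eq:F}
\end{align}
The terms containing $Z$ are omitted when $\ell=0$.
\end{lemma}

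\begin{proof}
We have $e\sK v=-Xv$, and \eqref{eq:serre} gives
$e^2\sK fv=-(1+q^{-2})[\ell]Xv$. Also $\pi\sK fv=-q^{\ell-1}Yv$. Hence, for some
$v'\in H_\mu$,
\begin{align*}
\sK v&=\kappa v-\frac{1}{[\ell+2]}fXv,\\
\sK fv&=-q^{\ell-1}Yv+fv'-\frac{q^{-1}[2][\ell]}{[\ell+1][\ell+2]}f^{(2)}Xv.
\end{align*}
From $\sF f=f\sF$ we obtain, by induction on $s\ge1$,
\[
\sK f^{(s)}=q^{1-s}f^{(s-1)}\sK f-q^{-s}[s-1]f^{(s)}\sK.
\]
Apply this to $v$ and use $[s][\ell]-[s-1][\ell+1]=[\ell+1-s]$. We get the terms
of \eqref{eq:K} containing $X$ and $Y$, together with
$f^{(s)}(\kappa v+q^{1-s}[s](v'-\kappa v))$. Taking $s=\ell$ shows that
$Zv=-q^{1-\ell}[\ell](v'-\kappa v)$, which proves \eqref{eq:K}. Substituting
\eqref{eq:K} into the definitions of $\sE$ and $\sF$, and using
$[k+1]-q^{\pm1}[k]=q^{\mp k}$, gives \eqref{eq:E} and the case $s=0$ of
\eqref{eq:F}. The general case follows from $\sF f=f\sF$.
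\end{proof}

\begin{definition}\label{def:operators}
The \emph{odd Kashiwara operators} on $M\in\Fin$ are defined as follows.
\begin{enumerate}[\rm(a)]
\item On $M_\mu$ we set $\tkone=q^{|\mu_1|-1}k_{\ol1}$ if $\mu_1\ne0$, and
$\tkone=0$ if $\mu_1=0$.
\item In positive degree, $\teone$ and $\tfone$ are given by the right-hand sides
of \eqref{eq:E} and \eqref{eq:F}, with $Zv$ replaced by
\[
\tZ v=\begin{cases}Zv&\text{if }\mu_2>0,\\
\kappa\bigl(1-\tfrac12YX\bigr)v&\text{if }\mu_2\le0.\end{cases}
\]
\item In degree zero, $\teone=\tfone=0$.
\item In negative degree, $\teone$ and $\tfone$ are the operators $\tfone$ and
$\teone$ of $M^\omega$, respectively.
\end{enumerate}
\end{definition}

All Kashiwara operators commute with even homomorphisms. Passing from $M$ to
$M^\omega$ interchanges $\te_i$ and $\tf_i$ (up to sign when $i=\ol1$) and
multiplies $\tkone$ by $\sqrt{-1}$.

\begin{remark}
If $M\in\Oint$, then $\tkone=\sK$, $\teone=\sE$ and $\tfone=\sF$. Indeed, there
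are no negative degrees, and $\sE,\sF$ vanish in degree zero for weight reasons.
If $v\in H_\mu$ and $\mu_2=0$, then $Xv=0$ and $\sK f^{(\ell)}v=0$, so
$\tZ v=\kappa v=Zv$. On $\Oint$, the next definition is therefore
\cite[Definition~2.2]{GJKKK}.
\end{remark}

Let $I=\{1,\dots,n-1,\ol1\}$. By a \emph{$\gl(n)$-crystal} we mean a finite
disjoint union of crystals $B_{\gl}(\gamma)$ of finite-dimensional irreducible
$U_q(\gl(n))$-modules. A \emph{crystal} is a $\gl(n)$-crystal $B$ with maps
$\teone,\tfone\colon B\to B\sqcup\{0\}$ of weights $\alpha_1,-\alpha_1$ that are
mutually inverse partial bijections. Its dual $B^\vee$ is obtained by negating
the weights and reversing the arrows.

\begin{definition}
A \emph{crystal basis} of $M\in\Fin$ is a triple $(L,B,(l_b)_{b\in B})$ such that
\begin{enumerate}[\rm(a)]
\item $L$ is an $\A$-lattice in $M$, graded by weight and parity, and stable
under $\tkone$ and $\te_i,\tf_i$ $(i\in I)$;
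\item $B$ is a crystal and $L/qL=\bigoplus_{b\in B}l_b$, where $l_b$ is a nonzero
$\tkone$-stable subsuperspace of weight $\wt b$;
\item each $x\in\{\te_i,\tf_i\,;\,i\in I\}$ kills $l_b$ if $xb=0$, and maps $l_b$
isomorphically onto $l_{xb}$ otherwise.
\end{enumerate}
\end{definition}

A crystal basis of $M$ with crystal $B$ is also a crystal basis of $M^\omega$
with crystal $B^\vee$. The standard basis of $\V$ spans a crystal lattice, with
crystal $\B=\{1,\dots,n\}$ and $l_j=\C v_j\oplus\C v_{\ol j}$. The arrows of $\B$
are $\tf_i(i)=i+1$ and $\tfone(1)=2$.

We define the tensor product $B_1\otimes B_2$ of two crystals as follows. For the
even operators we use Kashiwara's rule, so that $\tf_i$ acts on the first factor
of $b=b_1\otimes b_2$ exactly when $\varphi_i(b_1)>\eps_i(b_2)$. For
$x\in\{\teone,\tfone\}$ we put
\begin{equation}\label{eq:rule}
xb=\begin{cases}
b_1\otimes xb_2&\text{if $d(b)>0$, $d(b_2)>0$, or if $d(b)<0$, $d(b_1)\ge0$,}\\
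xb_1\otimes b_2&\text{if $d(b)>0$, $d(b_2)\le0$, or if $d(b)<0$, $d(b_1)<0$,}\\
0&\text{if $d(b)=0$.}
\end{cases}
\end{equation}
Then $(B_1\otimes B_2)^\vee\simeq B_2^\vee\otimes B_1^\vee$. For crystals of
modules in $\Oint$, this is the rule of \cite{GJKKK}. We shall use the following
results of that paper.

\begin{theorem}[{\cite[Theorems 2.7 and 4.6, Corollary 4.7]{GJKKK}}]
\label{th:GJKKK}
For $\nu\in\Lambda^+$, the module $V(\nu)$ has a crystal basis whose crystal
$B(\nu)$ is connected and has one vertex of weight $\nu$. The crystal of any
crystal basis of a module in $\Oint$ is a disjoint union of such $B(\nu)$. In
$\Oint$, a tensor product of crystal bases is a crystal basis, with the tensor
product crystal.
\end{theorem}

The \emph{type} of a vertex $b$ is the pair formed by $\wt b$ and the set of all
words $x$ in the $\te_i,\tf_i$ $(i\in I)$ with $xb\ne0$. If $xb\neq0$, its type
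depends only on $x$ and the type of $b$. So two connected crystals with one type
in common have the same set of types. We call a crystal, or a crystal basis,
\emph{reduced} if distinct vertices have distinct types. Since words act
injectively where they are nonzero,
\begin{equation}\label{eq:reduced}
\text{a connected crystal in which some weight occurs just once is reduced.}
\end{equation}
For the same reason, the vertices of one $\gl(n)$-component have distinct types.
Hence the types occurring in a crystal form a reduced crystal. Given a crystal
basis and a type $\tau$, let $\ol L^{\tau}\subset L/qL$ be the sum of the $l_b$
with $b$ of type $\tau$.

Let $R$ be the free $\C$-algebra on symbols $\te_i,\tf_i$ $(i\in I)$ and $1_\mu$
$(\mu\in P)$. It acts on each $M\in\Fin$, with $1_\mu$ the projection onto
$M_\mu$.

\begin{lemma}\label{lem:projector}
Given a type $\tau$ and finitely many crystal bases, there is an element
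$r_\tau\in R$ that acts on each $L/qL$ as the projection onto $\ol L^\tau$ along
the other types.
\end{lemma}

\begin{proof}
Taking direct sums, we may assume that there is one crystal basis. For a word
$x$, let $x^*$ be the reversed word with $\te_i$ and $\tf_i$ interchanged. Then
$x^*x$ is an automorphism of $l_b$ if $xb\ne0$, and kills $l_b$ otherwise. So the
projection onto $\bigoplus_{xb\ne0}l_b$ along the other $l_b$ is a polynomial in
$x^*x$. Weights and finitely many words suffice to distinguish $\tau$ from the
other types in $B$. Take the product of $1_{\wt\tau}$ with the corresponding
projections or their complements.
\end{proof}

\begin{prop}\label{prop:quotient}
Let $M\in\Fin$ have a crystal basis $(L,B,(l_b))$.
\begin{enumerate}[\rm(a)]
\item Every quotient of $M$ has a reduced crystal basis, formed by the image of
$L$ and the nonzero images of the spaces $\ol L^\tau$.
\item The number $m_\tau(M)=\dim\ol L^\tau$ is independent of the crystal basis.
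It is additive on short exact sequences of modules that have crystal bases.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The image $L'$ of $L$ is stable under the Kashiwara operators. The kernel of
$L/qL\to L'/qL'$ is an $R$-submodule, so it is graded by types by
Lemma~\ref{lem:projector}. Thus $L'/qL'$ is the direct sum of the images $l_\tau$
of the $\ol L^\tau$, and these are $\tkone$-stable. An operator that kills $\tau$
kills $l_\tau$. If $\tf_i\tau=\tau'$, then $\tf_i$ and $\te_i$ are bijections
between $\ol L^\tau$ and $\ol L^{\tau'}$. They induce surjections in both
directions between $l_\tau$ and $l_{\tau'}$, hence isomorphisms. In particular,
the $\tau$ with $l_\tau\ne0$ form a crystal.

(b) Choose one $r_\tau$ for all the crystal bases concerned. Its trace on $M$
lies in $\A$ and is congruent to $\dim\ol L^\tau$ modulo $q$. This trace does not
depend on a lattice, and it is additive on exact sequences.
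\end{proof}

We turn to $T^{m,N}$. Let $\B^{m,N}$ be the set of words consisting of $m$
letters of $\B^\vee=\{1^\vee,\dots,n^\vee\}$ followed by $N$ letters of $\B$,
with the crystal structure of $(\B^\vee)^{\otimes m}\otimes\B^{\otimes N}$. By
\eqref{eq:rule}, the odd operators act on the last letter in $\{1,2\}$ if the
word has positive degree, and on the first letter in $\{1^\vee,2^\vee\}$ if it
has negative degree. Let $L$ be the lattice spanned by the tensor products of
standard basis vectors, and let $l_b$ be the tensor product of the spaces
attached to the letters of $b$.

\begin{theorem}\label{th:mixed}
The triple $(L,\B^{m,N},(l_b))$ is a crystal basis of $T^{m,N}$.
\end{theorem}

\begin{proof}
Over $U_q(\gl(n))$, the module $T^{m,N}$ is an ordinary mixed tensor space
tensored with the trivial module $\Sigma=(\C^{1|1})^{\otimes(m+N)}$. So the
conditions on the even operators hold by \cite{Kas91}. Each $l_b$ is identified
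with $\Sigma$, and the even arrows become identity maps. Moreover,
$L=\bigoplus_sf^{(s)}(H\cap L)$, and the $s$-th summand reduces to
$\bigoplus_{\eps_1(b)=s}l_b$. Let $c_j$ be the odd operator on $\Sigma$ that
interchanges the two basis vectors of the $j$-th factor, with the usual sign
rule. The $c_j$ anticommute and $c_j^2=1$.

The isomorphism $(T^{m,N})^\omega\simeq T^{N,m}$ preserves the standard bases up
to sign. It therefore suffices to treat $\tkone$ where $k_1>0$, and
$\teone,\tfone$ in positive degree. Write $T^{m,N}=T^{m,0}\otimes T^{0,N}$ and
$L=L'\otimes L''$. We use the comultiplication formulas
\cite[proof of Theorem~2.7]{GJKKK}
\begin{equation}\label{eq:coprod}
\begin{aligned}
\Delta(\sK)&=\sK\otimes q^{2k_1}+1\otimes\sK,\\
\Delta(\sE)&=\sE\otimes q^{k_1+k_2}+1\otimes\sE-(1-q^2)\sK\otimes eq^{2k_1},\\
\Delta(\sF)&=\sF\otimes q^{k_1+k_2}+1\otimes\sF
-(1-q^2)\sK\otimes fq^{k_1+k_2-1}.
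\end{aligned}
\end{equation}
By Theorem~\ref{th:GJKKK}, the operators $\sK,\sE,\sF$ preserve $L''$. By the
same theorem, twisted by $\omega$,
\begin{equation}\label{eq:dualK}
q^{-2k_1}\sK\text{ preserves $L'$ and each $l_b\subset L'/qL'$.}
\end{equation}

\medskip\noindent
\textbf{Step 1}: The operators of the second factor.

Consider words $x\otimes1\otimes y$ and $x\otimes2\otimes y$, where the displayed
letter is in position $j$ and $y$ contains neither $1$ nor $2$. Put $c(x)=c_{j'}$
if the last letter $1$ of $x$ is in position $j'$, and $c(x)=0$ if $x$ has no
letter $1$. Applying \eqref{eq:coprod} inside $T^{0,N}$, we find the following
modulo $q$.
\begin{enumerate}[\rm(i)]
\item $1\otimes\sK$ acts on $l_{x\otimes1\otimes y}$ by $c_j$ and on
$l_{x\otimes2\otimes y}$ by $c(x)$.
\item $1\otimes\sE$ kills $l_{x\otimes1\otimes y}$ and maps
$l_{x\otimes2\otimes y}$ to $l_{x\otimes1\otimes y}$ by $c_j-c(x)$.
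\item $1\otimes\sF$ kills $l_{x\otimes2\otimes y}$ and maps
$l_{x\otimes1\otimes y}$ to $l_{x\otimes2\otimes y}$ by $c_j-c(x)$.
\end{enumerate}
By \eqref{eq:dualK}, $\sK\otimes q^{2k_1}$ maps $L_\mu$ into $q^{2\mu_1}L_\mu$.
So if $\mu_1>0$, then $\tkone=\sK$ preserves $L_\mu$ and is congruent to
$1\otimes\sK$. This proves the assertions about $\tkone$.

\medskip\noindent
\textbf{Step 2}: We show that, for $w\in H\cap L$ of degree $d>0$,
\begin{equation}\label{eq:XY}
Xw\equiv(1\otimes\sE)w,\qquad Yw\equiv\pi(1\otimes\sF)w\pmod{qL}.
\end{equation}

Let $u\in L'$ and $v\in L''$ be weight vectors killed by $e$, with $h_1$-weights
$\ell',\ell''$ and degrees $d',d''$, where $d'+d''=d$. For
$0\le t\le\min(\ell',\ell'')$ put
\begin{gather*}
w=\sum_{s=0}^ta_s\,f^{(s)}u\otimes f^{(t-s)}v,\\
a_0=1,\qquad
a_{s+1}=-q^{\ell''-2t+2s+2}\,\frac{[\ell''-t+s+1]}{[\ell'-s]}\,a_s.
\end{gather*}
Then $ew=0$ and $a_s\in q^{s(\ell'-t+1)}\A\subset q^s\A$. The classes
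$u\otimes f^{(t)}v$ of these vectors span the degree $d$ part of
$\bigoplus_{\eps_1(b)=0}l_b$. By Nakayama's lemma it is enough to prove
\eqref{eq:XY} for such $w$.

Since $2k_1$ takes the value $d'+\ell'-2s$ on $f^{(s)}u$, \eqref{eq:dualK} gives
\begin{equation}\label{eq:est1}
\sK f^{(s)}u\in q^{d'+\ell'-2s}
\bigl(f^{(s)}(\operatorname{Ker}e\cap L')+qL'\bigr).
\end{equation}
Comparing this with \eqref{eq:K} for $s=0,1,\ell'$, we get $Xu,Yu\in q^{d'}L'$
and $Zu\in q^{d'-\ell'}L'$. (If $\ell'=0$, then $Yu=Zu=0$.) Now \eqref{eq:E} and
\eqref{eq:F} yield
\begin{equation}\label{eq:est2}
\sE f^{(s)}u\in q^{d'-s}L',\qquad
\sF f^{(s)}u\in q^{d'-s-1}(\tf_1L'+qL').
\end{equation}
In the second factor we have, for $0\le r\le\ell''$,
\begin{equation}\label{eq:est3}
eq^{2k_1}f^{(r)}v\in q^{d''-r}L'',\qquad
fq^{k_1+k_2-1}f^{(r)}v\in q^{d''-r-1}\A f^{(r+1)}v.
\end{equation}

Apply \eqref{eq:coprod} to the $s$-th summand of $w$, and note that
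\[
s(\ell'-t+1)+(d'+\ell'-2s)+(d''-t+s)=d+(s+1)(\ell'-t).
\]
By \eqref{eq:est1}--\eqref{eq:est3}, the first and third terms of $\Delta(\sE)$
give elements of $q^dL$ and of $q^{d+(s+1)(\ell'-t)}L$. This proves the first
congruence.

The first and third terms of $\Delta(\sF)$ give $q^{d-1}z$ and
$q^{d-1+(s+1)(\ell'-t)}z'$, with $z,z'\in L$. The class of $z$ is supported on
vertices $b'\otimes b''$ with $\eps_1(b')>0$, so $\pi z\in qL$. The term with
$z'$ lies in $qL$ unless $t=\ell'$. In that case the class of $z'$ is supported
on vertices $b'\otimes b''$ with
$\eps_1(b'')=t-s+1>\ell'-s=\varphi_1(b')$. These have $\eps_1(b'\otimes b'')>0$,
so $\pi z'\in qL$. This proves the second congruence.

\medskip\noindent
\textbf{Step 3}: The odd arrows.

By Steps 1 and 2, the operators $X,Y,\kappa$ preserve $H\cap L$ in positive
degree, and so does $\kappa'$ on the weights with $\mu_2>0$. Hence $\tZ$ does
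too. It follows from \eqref{eq:E} and \eqref{eq:F} that $\teone,\tfone$ preserve
$L$ in positive degree and that, for $w\in H_\mu\cap L$ and
$0\le s\le\ell=\mu_1-\mu_2$,
\begin{equation}\label{eq:modq}
\begin{aligned}
\teone f^{(s)}w&\equiv f^{(s)}Xw+\delta_{s,\ell}\,f^{(\ell-1)}\tZ w,\\
\tfone f^{(s)}w&\equiv f^{(s)}Yw+\delta_{s,\ell-1}\,f^{(\ell)}\tZ w
\end{aligned}
\pmod{qL}.
\end{equation}

Every word of positive degree has one of the two forms in Step~1. Fix $y$, let
$x_0\to\dots\to x_r$ be a full $1$-string, and put
$b_s=x_s\otimes1\otimes y$ and $b'_s=x_s\otimes2\otimes y$. These words form two
$1$-strings, a long one and a short one:
\[
b_0\to\dots\to b_r\to b'_r,\qquad b'_0\to\dots\to b'_{r-1}.
\]
The short one is empty if $r=0$. If $r\ge1$, then $k_1>0$ on $b'_0$, so
$c(x_0)\ne0$ and $(c_j-c(x_0))^2=2$. By \eqref{eq:XY}, (ii) and (iii), we obtain
the following modulo $q$. The operator $X$ kills $l_{b_0}$, and so does $Y$ if
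$r=0$. If $r\ge1$, then $Y$ kills $l_{b'_0}$, while
$X\colon l_{b'_0}\to l_{b_0}$ and $Y\colon l_{b_0}\to l_{b'_0}$ are isomorphisms
with $YX=2$ on $l_{b'_0}$.

We claim that $\tZ$ is an automorphism of $l_{b_0}$, and kills $l_{b'_0}$ if
$r\ge1$. Let $\mu$ be the weight of the vertex in question. If $\mu_2\le0$, the
claim holds because $1-\frac12YX$ is $1$ on $l_{b_0}$ and $0$ on $l_{b'_0}$,
while $\kappa$ acts on $l_{b_0}$ by $c_j$. If $\mu_2>0$, then $k_1>0$ along the
whole string, and $Z$ is the difference of the operators in (i) at its two ends.
For the long string this is $c_j-c(x_r)$, which is invertible. In a word of the
short string, the last letter $1$ is matched with a later $2$ in the signature
rule, so $\tf_1$ never changes it. The difference is therefore zero, and the
claim follows.

Now \eqref{eq:modq} shows, for $0\le s\le r$, that $\tfone$ maps $l_{b_s}$
isomorphically onto $l_{b'_s}$ and kills $l_{b'_s}$, while $\teone$ maps
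$l_{b'_s}$ isomorphically onto $l_{b_s}$ and kills $l_{b_s}$. The isomorphisms
come from $X$ and $Y$ for $s<r$, and from $\tZ$ for $s=r$. These are exactly the
odd arrows of $\B^{m,N}$.
\end{proof}

\section{Highest weight vectors in $B(\nu')^\vee\otimes B(\nu)$}

The aim of this section is to show that the $\gl(n)$-highest weights in certain
connected components cannot all be close to one another. Let
$\delta=(n,\dots,2,1)$ and $D=B(\delta)$. All entries of the weights of $D$ lie
between $1$ and $n$. In particular, $\eps_i\le n-1$ on $D$ for $1\le i<n$. Also,
$D$ is a component of a tensor power of $\B$ consisting of words of positive
degree, so exactly one of $\teone,\tfone$ is nonzero at each of its vertices.

\begin{lemma}\label{lem:factor}
If $\nu\in\Lambda^+$ and $\nu_n>0$, then
$B(\nu)\simeq B_{\gl}(\nu-\delta)\otimes D$, where the odd operators act on the
factor $D$.
\end{lemma}

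\begin{proof}
Embed the $\gl(n)$-crystal $B_{\gl}(\nu-\delta)$ in some $\B^{\otimes N}$. In
$\B^{\otimes N}\otimes D$ the odd operators always act on $D$. So
$B_{\gl}(\nu-\delta)\otimes D$ is a union of connected components. Its highest
weight is $\nu$, so it contains $B(\nu)$ by Theorem~\ref{th:GJKKK}. The two
crystals have the same character by Proposition~\ref{prop:known}(b).
\end{proof}

For the rest of this section, fix $\la\in\Lambda$ and $1\le p\le n-1$ such that
\begin{equation}\label{eq:cond}
\begin{gathered}
\la_i\ge0\ \text{ for }i\le p,\qquad \la_j\le0\ \text{ for }j>p,\\
|\la_i+\la_j|\ge3n\ \text{ for }i\le p<j.
\end{gathered}
\end{equation}
In particular, $\la_p-\la_{p+1}\ge3n$. We say that a $\gl(n)$-crystal $Q$ is
\emph{near $\la$} if the highest weight $\mu$ of each of its components satisfies
\begin{equation}\label{eq:near}
\la_i\le(\mu+\rho)_i\le\la_i+n-1\qquad(1\le i\le n).
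\end{equation}
Summing over the components of $Q$, we define the Laurent polynomial
\[
\Phi_Q=\sum_\mu\ \sum_{\sigma\in\Sym_p\times\Sym_{n-p}}
\operatorname{sgn}(\sigma)\,x^{\sigma(\mu+\rho)}.
\]
It is nonzero if $Q\ne\emptyset$. We write $\Phi_Q(t)$ for its specialization at
$x_p=t$, $x_{p+1}=-t$.

\begin{lemma}\label{lem:degree}
Let $Q\subset B_{\gl}(\gamma)\otimes D$ be a union of $\gl(n)$-components that is
near $\la$. Assume that its vertices of positive degree, together with $0$, form
a set stable under $1\otimes\teone$ and $1\otimes\tfone$. Then every exponent of
$t$ in $\Phi_Q(t)$ is at most $2n-2$.
\end{lemma}

\begin{proof}
\textbf{Case 1}: odd exponents.

The odd arrows match the vertices of positive degree in pairs. Hence the part of
$\ch Q$ of positive degree in $x_1,x_2$ is divisible by $x_1+x_2$. Since $\ch Q$
is symmetric, its specialization at $x_p=t$, $x_{p+1}=-t$ has no positive power
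of $t$. So the specialization of
\begin{equation}\label{eq:weyl}
\ch Q\cdot\prod_{i<j}(x_i-x_j)=\sum_\mu\sum_{\sigma\in\Sym_n}
\operatorname{sgn}(\sigma)\,x^{\sigma(\mu+\rho)}
\end{equation}
has degree at most $2n-3$ in $t$. Call an integer \emph{high} if it is at least
$\la_p-1$, and \emph{low} otherwise. In this case we need only the following
consequence of \eqref{eq:near}:
\begin{equation}\label{eq:highlow}
\text{the first $p$ entries of each $\mu+\rho$ are high and the rest are low.}
\end{equation}
In \eqref{eq:weyl}, keep the monomials in which $x_1,\dots,x_{p-1}$ have high
exponents and $x_{p+2},\dots,x_n$ have low exponents. This operation commutes
with the specialization. What remains is $\Phi_Q$ minus its image under
$x_p\leftrightarrow x_{p+1}$, which specializes to $\Phi_Q(t)-\Phi_Q(-t)$. Thus
the odd exponents in $\Phi_Q(t)$ are at most $2n-3$.

\medskip\noindent
\textbf{Case 2}: even exponents.

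We may assume that $Q\ne\emptyset$. We shall shift all highest weights by
$\eta=\epsilon_1+\dots+\epsilon_p$. The components of $B_{\gl}(\gamma)\otimes D$
correspond to the $b\in D$ with $\eps_i(b)\le\gamma_i-\gamma_{i+1}$ for all $i$,
and have highest weights $\gamma+\wt b$. For a component of $Q$, \eqref{eq:near}
gives $\mu_p-\mu_{p+1}\ge2n$. Hence $\gamma_p-\gamma_{p+1}\ge n+1$. As
$\eps_p\le n-1$ on $D$, the crystals $B_{\gl}(\gamma-\eta)\otimes D$ and
$B_{\gl}(\gamma)\otimes D$ have the same number of $\gl(n)$-components.

Let $u$ be the lowest weight vertex of $B_{\gl}(\eta)$. For a vertex $z$ of any
$\gl(n)$-crystal, we have $\te_i(u\otimes z)=u\otimes\te_iz$ whenever
$\te_iz\ne0$, and $u\otimes z$ is a lowest weight vertex if $z$ is. Therefore
$z\mapsto u\otimes z$ maps distinct components into distinct components and adds
$\eta$ to their highest weights. In particular, it maps $B_{\gl}(\gamma-\eta)$
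into the component $B_{\gl}(\gamma)$ of
$B_{\gl}(\eta)\otimes B_{\gl}(\gamma-\eta)$. We obtain a map
\[
\psi\colon B_{\gl}(\gamma-\eta)\otimes D\to B_{\gl}(\gamma)\otimes D,
\qquad z\mapsto u\otimes z,
\]
which is injective, hence bijective, on the sets of components.

Put $Q'=\psi^{-1}(Q)$. Then $\Phi_Q=x_1\cdots x_p\,\Phi_{Q'}$, and $Q'$ satisfies
\eqref{eq:highlow}. The map $\psi$ commutes with the odd operators of $D$, and it
does not decrease degrees because $d(u)\ge0$. So $Q'$ satisfies the stability
assumption of the lemma. By Case~1, the odd exponents in $\Phi_{Q'}(t)$ are at
most $2n-3$. Hence the even exponents in $\Phi_Q(t)$ are at most $2n-2$.
\end{proof}

\begin{theorem}\label{th:spread}
Let $\nu,\nu'\in\Lambda^+$ with $\nu_n,\nu'_n>0$, and let $C$ be a connected
component of $B(\nu')^\vee\otimes B(\nu)$ that is near $\la$. Then $C$ contains
$\gl(n)$-highest weight vectors of weights $\mu,\mu'$ with
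$|\mu|_p-|\mu'|_p\ge p(n-p)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:factor} to $B(\nu)$, and decompose
$B(\nu')^\vee\otimes B_{\gl}(\nu-\delta)$ as a $\gl(n)$-crystal. This writes
$B(\nu')^\vee\otimes B(\nu)$ as a disjoint union of sets
$B_{\gl}(\gamma)\otimes D$. By \eqref{eq:rule}, in positive degree the odd
operators act on $D$. Applying Lemma~\ref{lem:degree} to the intersections of $C$
with these sets, we see that all exponents of $t$ in $\Phi_C(t)$ are at most
$2n-2$.

The pair $(\la^*,n-p)$ also satisfies \eqref{eq:cond}. Since
$(\mu^*+\rho)_i=n-1-(\mu+\rho)_{n+1-i}$, the component $C^\vee$ of
$B(\nu)^\vee\otimes B(\nu')$ is near $\la^*$. Its polynomial, formed with $n-p$
in place of $p$, is
\[
(x_1\cdots x_n)^{n-1}\,\Phi_C(x_n^{-1},\dots,x_1^{-1}).
\]
An exponent $a$ in $\Phi_C(t)$ thus gives the exponent $2n-2-a$ for $C^\vee$. So
all exponents in $\Phi_C(t)$ lie in the interval $[0,2n-2]$.

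On the other hand, by \eqref{eq:near} each exponent lies in an interval
$[\la_i+\la_j,\la_i+\la_j+2n-2]$ with $i\le p<j$. These intervals miss $[0,2n-2]$
by \eqref{eq:cond}. Therefore $\Phi_C(t)=0$, that is, $x_p+x_{p+1}$ divides
$\Phi_C$. By antisymmetry, so does $\prod_{i\le p<j}(x_i+x_j)$. Since
$\Phi_C\ne0$, the largest and smallest total degrees in $x_1,\dots,x_p$ of its
monomials differ by at least $p(n-p)$. This is the assertion.
\end{proof}

\section{Existence and uniqueness}

One more lemma is needed. It reduces uniqueness for irreducible modules to
connectedness.

\begin{lemma}\label{lem:unique}
Let $M\in\Fin$ be irreducible with highest weight $\la$, and let $(L,B,(l_b))$ be
a crystal basis of $M$. Then $B$ has exactly one vertex $b_\la$ of weight $\la$.
If $B$ is connected, then every crystal basis of $M$ is obtained from this one by
multiplication by a power of $q$.
\end{lemma}

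\begin{proof}
Let $S_i$ be the involution of $M$ that reverses the $i$-strings. On each weight
space it is a power of $\te_i$ or $\tf_i$. If $\mu$ is a weight of $M$ and
$\mu+\alpha_i$ is not, then
\[
q^{k_{i+1}-1}k_{\ol{i+1}}=S_i\,q^{k_i-1}k_{\ol i}\,S_i\quad\text{on }M_\mu.
\]
This is \cite[Lemma~4.1(a)]{GJKKK}; it is stated there for $\Oint$, but its proof
uses only the defining relations. Apply it along the extremal weights
$\la,s_{i-1}\la,\dots,s_2\cdots s_{i-1}\la$. With $S=S_1\cdots S_{i-1}$ we obtain
\[
q^{|\la_i|-1}k_{\ol i}=S^{-1}\tkone S\quad\text{on $M_\la$, if $\la_i\ne0$.}
\]
These operators preserve $L_\la$ and each $l_b$ of weight $\la$. They
anticommute, and their squares are units of $\A$. After rescaling by units, they
define an action of a complex Clifford superalgebra $\mathrm{Cl}$ on $L_\la$.

The $U^0$-module $M_\la$ is irreducible. If $\la_i=0$, then $k_{\ol i}M_\la$ is a
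proper submodule, hence zero. So $M_\la$ is irreducible over
$\F\otimes\mathrm{Cl}$. Irreducible supermodules over $\F\otimes\mathrm{Cl}$ and
over $\mathrm{Cl}$ have the same dimension. Thus $L_\la/qL_\la$ is irreducible
over $\mathrm{Cl}$, which proves the first assertion.

Suppose that $B$ is connected. It is then reduced by \eqref{eq:reduced}. Let
$(L',B',(l'_b))$ be another crystal basis. By
Proposition~\ref{prop:quotient}(b), $B'$ has the same types as $B$. So each of
its vertices is connected to its unique vertex of weight $\la$, and $B'$ is
reduced too. Multiply $L'$ by a power of $q$ so that $L'\subset L$ and
$L'\not\subset qL$. Its image in $L/qL$ is a nonzero subsuperspace stable under
$R$ and $\tkone$. By Lemma~\ref{lem:projector} it meets some $l_b$ nontrivially.
By connectedness it meets $l_{b_\la}$, so it contains $l_{b_\la}$, and then every
$l_b$. Hence $L'=L$ by Nakayama's lemma. Finally, the spaces $l_b$ and $l'_b$ are
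the images of the same elements $r_\tau$, so the two decompositions coincide.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Let $M$ be any finite-dimensional weight module over $\Uq$.
\begin{enumerate}[\rm(a)]
\item $M$ has a reduced crystal basis. Each of its vertices of nonzero degree
lies on exactly one $\ol1$-arrow.
\item The crystal $B(M)$ of a reduced crystal basis and the numbers
$m_\tau(M)=\dim l_\tau$ depend only on $\ch M$. The numbers $m_\tau$, taken to be
zero for $\tau\notin B(M)$, are additive on short exact sequences.
\item Let $M_1,M_2\in\Fin$, with $M_2\in\Oint$ or $M_1^\omega\in\Oint$. Then
$M_1$ and $M_2$ have reduced crystal bases whose tensor product is a crystal
basis of $M_1\otimes M_2$, with the crystal $B(M_1)\otimes B(M_2)$ given by
\eqref{eq:rule}.
\item Suppose that $M$ is irreducible with highest weight $\la$, and that for
some $0\le p\le n$ we have
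\begin{gather*}
\la_1\ge\dots\ge\la_p\ge0\ge\la_{p+1}\ge\dots\ge\la_n,\\
|\la_i+\la_j|\ge3n\quad\text{for all }i\le p<j.
\end{gather*}
Then the crystal basis of $M$ is unique up to multiplication by a power of $q$.
Its crystal is connected and has exactly one vertex of weight $\la$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1}: We prove (a) and (b).

By Lemma~\ref{lem:cover}, $M$ is a quotient of a direct sum of mixed tensor
spaces. So Theorem~\ref{th:mixed} and Proposition~\ref{prop:quotient}(a) give a
reduced crystal basis of $M$. Its types occur in the crystals $\B^{m,N}$, where
the assertion about $\ol1$-arrows is clear. This proves (a).

Proposition~\ref{prop:quotient}(b) now applies to all of $\Fin$. So $m_\tau(M)$
depends only on the composition factors of $M$, which are determined by $\ch M$.
A reduced crystal is determined by its set of types, here
$\{\tau\,;\,m_\tau(M)>0\}$. This proves (b).

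\medskip\noindent
\textbf{Step 2}: We prove (c).

Twisting by $\omega$ if necessary, we may assume that $M_2\in\Oint$. Write $M_1$
as a quotient of a direct sum $T_1$ of modules $T^{m,N}$, and $M_2$ as a quotient
of a direct sum $T_2$ of modules $T^{0,N'}$. Let $L_1,L_2$ be the standard
lattices of $T_1,T_2$, and give $M_1,M_2$ the crystal bases of
Proposition~\ref{prop:quotient}(a). We have $T^{m,N}\otimes T^{0,N'}=T^{m,N+N'}$,
and \eqref{eq:rule} gives $\B^{m,N}\otimes\B^{0,N'}=\B^{m,N+N'}$. By
Theorem~\ref{th:mixed}, the tensor product of the crystal bases of $T_1$ and
$T_2$ is a crystal basis.

The tensor product of the lattices of $M_1$ and $M_2$ is the image of
$L_1\otimes L_2$, so it is stable under the Kashiwara operators. The factor of
$b_1\otimes b_2$ on which $\te_i$ or $\tf_i$ acts depends only on the types of
$b_1$ and $b_2$. Hence such an operator either kills
$\ol L_1^{\tau_1}\otimes\ol L_2^{\tau_2}$ or maps it onto another such space, as
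prescribed by the tensor product rule. These spaces are also $\tkone$-stable.
Both facts pass to their images $l_{\tau_1}\otimes l_{\tau_2}$. Along each arrow
we get surjections in both directions, hence isomorphisms.

\medskip\noindent
\textbf{Step 3}: Let $M$ be as in (d), and let $C$ be a connected component of
$B(M)$. We show that $C$ has a vertex of weight $\mu$ with $|\mu|_p=|\la|_p$.

This is automatic for $p=0$ and $p=n$, so let $1\le p\le n-1$. Note that
$B(V(\nu))=B(\nu)$ for $\nu\in\Lambda^+$, by \eqref{eq:reduced}. By
Lemma~\ref{lem:cover}, (b) and (c), there is a connected component $C'$ of some
$B(\nu')^\vee\otimes B(\nu)$, with $\nu_n,\nu'_n>0$, that has the same types as
$C$. In particular, $C$ and $C'$ have the same set of $\gl(n)$-highest weights.
By Lemma~\ref{lem:irr}(b), each of these is of the form $\mu=\la-\beta$ with
$\beta$ a sum of distinct positive roots. We have $1-i\le\beta_i\le n-i$, so $C'$
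is near $\la$. We also have
\[
|\la|_p-p(n-p)\le|\mu|_p\le|\la|_p.
\]
By Theorem~\ref{th:spread}, both bounds are attained.

\medskip\noindent
\textbf{Step 4}: We show that $C$ has a vertex of weight $\la$.

We first find in $C$ a vertex whose weight begins with $\la_1,\dots,\la_p$. For
$p\le1$ this is Step~3. For $p\ge2$, the part of the crystal basis with
$|\mu|_p=|\la|_p$ is a crystal basis of the $U_q(\q(p))$-module $M^{[p]}$. By
Lemma~\ref{lem:irr}(a),(c) and Proposition~\ref{prop:quotient}(b), its types with
respect to $\q(p)$ are those of $B(\la_1,\dots,\la_p)$. That crystal is connected
by Theorem~\ref{th:GJKKK}. So the $\q(p)$-operators take the vertex of Step~3 to
one of weight
\[
\xi=(\la_1,\dots,\la_p,\mu_{p+1},\dots,\mu_n).
\]

The set of weights of $C$ is $\Sym_n$-invariant. Thus $C^\vee$, which is a
component of the crystal of $M^\omega\simeq V(\la^*)$, has a vertex of weight
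$\xi^*$. The last $p$ entries of $\xi^*$ and $\la^*$ agree, so
$|\xi^*|_{n-p}=|\la^*|_{n-p}$. The preceding argument, applied to $M^\omega$ and
$n-p$, gives a vertex of weight $\la^*$ in $C^\vee$. Therefore $C$ has a vertex
of weight $\la$.

By Lemma~\ref{lem:unique} there is only one such vertex in $B(M)$. Hence $B(M)$
is connected, and the same lemma completes the proof of (d).
\end{proof}

For $\la\in\Lambda$, let $\la^+$ be obtained by replacing the negative entries of
$\la$ by zero, and put $\la^-=(\la^*)^+$. The module
$V(\la^-)^\omega\otimes V(\la^+)$ has highest weight $\la$, so $V(\la)$ is one of
its composition factors. Together with Lemma~\ref{lem:irr}(a), this shows that
$\Lambda$ indexes the irreducible objects of $\Fin$. The weights not covered by
Theorem~\ref{th:main}(d) lie on finitely many hyperplanes $\la_i+\la_j=c$. So
among the $\la\in\Lambda$ with all $|\la_i|\le N$, the proportion covered tends
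to $1$ as $N\to\infty$, while the proportion of strict partitions tends to
$2^{-n}$.

\begin{corollary}
Let $\la\in\Lambda$ satisfy the hypothesis of Theorem~{\rm\ref{th:main}(d)}, and
let $C_\la$ be the connected component of $B(\la^-)^\vee\otimes B(\la^+)$
containing the unique vertex of weight $\la$. Then $B(V(\la))\simeq C_\la$, and
\[
\ch V(\la)=\dim V(\la)_\la\cdot\sum_{b\in C_\la}x^{\wt b}.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}(b),(c), the vertices of weight $\la$ in $B(V(\la))$ and
in $C_\la$ have the same type. Both crystals are connected and reduced, so they
are isomorphic. The formula follows because $\dim l_b$ is constant on a connected
crystal.
\end{proof}

\begin{example}\label{ex:disconnected}
The crystal of an irreducible module need not be connected. Take $n=3$ and
$\la=(2,0,-1)$, so that $V(\la)$ is a composition factor of $T^{1,2}$. The
crystal $\B^{1,2}$ has two $\gl(3)$-components of highest weight $\epsilon_1$:
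\[
\{3^\vee31,\ 3^\vee32,\ 3^\vee33\},\qquad\{3^\vee13,\ 3^\vee23,\ 2^\vee23\}.
\]
In each, the first two words are joined by a $\ol1$-arrow and the third has
degree zero. So both are connected components isomorphic to $\B$. By
Theorem~\ref{th:main}(b), it suffices to see that $s_{(1,0,0)}$ occurs in
$\ch V(\la)$.

The module $T^{1,2}$ is defined over $\C[q,q^{-1}]$. Over $\C(q)$, choose a
composition factor $W$ of highest weight $\la$. Then $\F\otimes W$ is semisimple
and generated in weight $\la$, so it is a sum of copies of $V(\la)$. Specializing
$W$ at $q=1$ gives a $\q(3)$-module with the same character, which has the
irreducible $\q(3)$-module of highest weight $\la$ as a composition factor. The
weight $\la$ is typical, so by Penkov's formula \cite{Pe} that module has
character
\[
2\,s_{\la-\rho}\prod_{i<j}(x_i+x_j)
=2\bigl(s_{(2,0,-1)}+s_{(1,1,-1)}+s_{(1,0,0)}\bigr).
\]
Hence $B(V(\la))$ has a component isomorphic to $\B$, which does not contain
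$b_\la$.
\end{example}

\end{document}
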